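\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\title[A complete invariant of flows up to dihomotopy]{T-homotopy and the underlying homotopy type: a complete invariant of flows up to dihomotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\Lk}{\mathbf{Lk}}
\newcommand{\Di}{\mathbf{Di}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\DeclareMathOperator{\Glob}{Glob}
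\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\begin{abstract}
Gaucher proved that generalized T-homotopy equivalences preserve the
underlying homotopy type of a flow. We refine this homotopy type to a
complete invariant of flows up to dihomotopy. All values of the invariant
occur, and it detects exactly the morphisms which are inverted in the
localization of flows up to dihomotopy. No finiteness, cofibrancy or
looplessness is assumed. We also show that this localization is not the
homotopy category of a cofibration category, which disproves a conjecture
of Gaucher. The main tool is a homotopical form of the Rees matrix
construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Outline of the paper}

A \emph{flow} is a small topologically enriched category without
identities. It models the states and the execution paths of a concurrent
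system \cite{model}. Two flows are \emph{dihomotopy equivalent} if they
are joined by a finite zigzag of weak S-homotopy equivalences, which deform
the path spaces, and of generalized T-homotopy equivalences, which refine
the observation. Let $\Di$ be the localization of the category of flows at
these two classes of morphisms.

Gaucher proved that dihomotopy preserves the underlying homotopy type
\cite[Theorem~9.1]{IV} and the branching and merging homologies
\cite{III}. He obtained a Whitehead theorem for dihomotopy \cite{hocont},
and showed that the dihomotopy equivalences are not the weak equivalences
of a model structure on flows \cite{nonex}. More recently he proved that
globular subdivisions are dihomotopy equivalences \cite{sub}, and that the
refinements coming from order-reflecting inclusions of posets preserve path
spaces \cite{chain}. The introduction of \cite{sub} notes that little else
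is known about $\Di$, and conjectures that it is the homotopy category of a
cofibration category. We know of no earlier converse to the invariance
theorems.

We prove such a converse after refining the invariant. To a flow $X$ we
attach a space $E(X)$, which plays the role of the underlying space with
the states removed. Each state $\alpha$ has a branching space $A_\alpha$, a
merging space $B_\alpha$, and a \emph{link}
$B_\alpha\star A_\alpha\to E(X)$ defined on their join. These data form the
\emph{linked space} $\Phi X$. Coning off the links gives back the
underlying homotopy type. A state is \emph{regular} if $A_\alpha$ and
$B_\alpha$ are both weakly contractible, and \emph{singular} otherwise.
Forgetting the regular states gives $(\Phi X)^\red$. Our main result is the
following.

\begin{thmN}
Let $X$ and $Y$ be arbitrary flows.
\begin{enumerate}
\item They are dihomotopy equivalent if and only if $(\Phi X)^\red$ and
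$(\Phi Y)^\red$ are weakly equivalent. Up to weak equivalence, every linked
space without regular states occurs.
\item A morphism $X\to Y$ is invertible in $\Di$ if and only if it induces
a weak equivalence $E(X)\to E(Y)$, a bijection between the singular states,
and weak equivalences between their branching spaces and between their
merging spaces.
\item The functor $\Phi$ induces an equivalence between $\Di$ and the
localization of the category of linked spaces at the morphisms described
in \textup{(2)}.
\item The category $\Di$ does not have weak pushouts. Hence it is not the
homotopy category of any cofibration category or model category.
\end{enumerate}
\end{thmN}

The main theorem of \cite{IV} follows (Corollary~\ref{old}). For flows
without singular states, the underlying homotopy type is itself a complete
invariant (Corollary~\ref{nonsing}). The classification also shows that
dihomotopy does not preserve which final states are reachable from which
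initial states (Example~\ref{trees}).

Section~\ref{reminder} recalls flows and T-homotopy. Section~\ref{linked}
constructs $\Phi$, and Section~\ref{invariance} proves its invariance.
Section~\ref{cartesian} contains the key step: in a homotopy continuous
flow, all composition squares are homotopy cartesian. Section~\ref{rees}
shows that a flow with this property can be rebuilt from its linked space.
Section~\ref{classif} proves (1), (2) and (3). Section~\ref{underlying}
returns to the underlying homotopy type, and Section~\ref{nopushout}
proves (4).

\subsection*{Scope and sources}
We use the definition of T-homotopy of \cite{IV}, in which the one-to-one
maps of posets need not reflect the order. The completeness of the
invariant depends on these maps; its invariance and assertion (4) do not.

Homotopy continuous flows come from \cite{hocont}. The invariance of the
branching and merging spaces is due to Gaucher \cite{III}, and is obtained
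again along the way. The resolution $W$ is that of Boardman and Vogt
\cite{BV}; for posets, the chain replacement of \cite{chain} is a
triangulated version of it. The map $\eta$ of Section~\ref{rees} is a form
of Segal's scanning construction. The flow $RD$ of that section imitates
the matrix semigroups of Rees \cite{Rees}. Steinberg's description of the
classifying spaces of these semigroups \cite{St} is a discrete precursor of
our decomposition into a space and links.

\section{Prerequisites and notations}

The category $\Top$ is that of compactly generated weak Hausdorff spaces. A
weak equivalence of spaces is a weak homotopy equivalence, and
\emph{contractible} means weakly contractible, hence nonempty. The join
$B\star A$ is the double mapping cylinder of $B\leftarrow B\times A\to A$.
Its points are written $(b,a,s)$ with $s\in[-1,1]$, where $(b,a,-1)=b$ and
$(b,a,1)=a$. If one factor is empty, the join is the other factor. The
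ordinal sum of two posets is denoted by $P\oplus P'$.

The realization of a semi-simplicial space $U_\bullet$ is denoted by
$\|U_\bullet\|$. We use the following standard facts.
\begin{itemize}
\item[(F1)] A levelwise weak equivalence of semi-simplicial spaces induces
a weak equivalence of realizations \cite[Theorem~2.2]{ERW}.
\item[(F2)] Suppose that $U_\bullet\to V_\bullet$ forms a homotopy
cartesian square with every face map. Then $U_0\to V_0$ and
$\|U_\bullet\|\to\|V_\bullet\|$ form a homotopy cartesian square. This is a
theorem of Segal; see \cite[Theorem~2.12]{ERW}.
\item[(F3)] In a left proper model category, a pushout along a cofibration
is a homotopy pushout, and an objectwise weak equivalence of transfinite
sequences of cofibrations induces a weak equivalence of colimits
\cite[Chapter~13 and Section~17.9]{Hir}.
\end{itemize}

\section{Reminder about flows and T-homotopy}\label{reminder}

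A flow $X$ has a set of states $X^0$, path spaces $X(\alpha,\beta)$, and an
associative composition
$X(\alpha,\beta)\times X(\beta,\gamma)\to X(\alpha,\gamma)$, written
$(x,y)\mapsto xy$. Let $X_n$ be the space of composable $n$-tuples of
paths, with $X_0=X^0$. The flow $\Glob(Z)$ has two states $\hz,\ho$, and
the space $Z$ of paths from $\hz$ to $\ho$.

A \emph{weak S-homotopy equivalence} is a morphism which is bijective on
states and a weak equivalence on each path space. These are the weak
equivalences of a model structure on $\Flow$ in which every object is
fibrant. The generating cofibrations are $\varnothing\to\{0\}$,
$\{0,1\}\to\{0\}$ and the maps $\Glob(S^{n-1})\to\Glob(D^n)$ \cite{model}.
This model structure is left proper \cite{left}. Let $Q$ be its cofibrant
replacement functor.

For a poset $P$, the flow $F(P)$ has set of states $P$ and one path from
$p$ to $q$ whenever $p<q$. Let $\T$ be the class of one-to-one
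order-preserving maps $j:P_1\to P_2$ between finite posets with a bottom
$\hz$ and a top $\ho\neq\hz$, such that $j$ preserves $\hz$ and $\ho$. The
maps $QF(j)$ are cofibrations and permit the small object argument
\cite[Section~4]{IV}.

\begin{defn}[\cite{IV,hocont}]
A \emph{generalized T-homotopy equivalence}, or \emph{T-equivalence}, is a
retract of a transfinite composition of pushouts of maps $QF(j)$ with
$j\in\T$. A flow $X$ is \emph{homotopy continuous} if every morphism
$QF(P_1)\to X$ extends along $QF(j)$, for every $j:P_1\to P_2$ in $\T$.
\end{defn}

A \emph{word} of a flow $X$ is an expression
\[
w=x_1\,t_1\,x_2\,t_2\cdots t_{n-1}\,x_n,\qquad n\geq1,
\]
with \emph{letters} $(x_1,\dots,x_n)\in X_n$ and \emph{gaps}
$t_i\in[0,1]$. The flow $WX$ has the same states as $X$. Its paths are the
words modulo the relation
\begin{equation}\label{merge}
\cdots x_i\,0\,x_{i+1}\cdots=\cdots(x_ix_{i+1})\cdots,
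\end{equation}
and the composite of $w$ and $w'$ is $w\,1\,w'$. Shrinking the gaps deforms
$WX(\alpha,\beta)$ onto the space $X(\alpha,\beta)$ of one-letter words. So
multiplying the letters is a natural weak equivalence $WX\to X$.

For a finite poset $P$, write $WP=WF(P)$. A morphism $f:WP\to X$ consists
of states $f(p)$ and, for each chain $\sigma=(p_0<\dots<p_n)$ with
$n\geq1$, a map $f_\sigma:[0,1]^{n-1}\to X(f(p_0),f(p_n))$. There is one
coordinate $t_p$ for each inner element $p$ of $\sigma$, and the conditions
are
\begin{equation}\label{coherent}
f_\sigma|_{t_p=0}=f_{\sigma\setminus\{p\}},\qquad
f_\sigma|_{t_p=1}=f_{\sigma_{\leq p}}\,f_{\sigma_{\geq p}}.
\end{equation}
If $\Sigma$ is a set of chains which contains the singletons and is closed
under subchains, let $W\Sigma$ be the flow representing such families
indexed by $\Sigma$. Adding one chain to $\Sigma$ amounts to a pushout of
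$\Glob(\partial[0,1]^{n-1})\to\Glob([0,1]^{n-1})$.

Thus, for $j\in\T$, the map $WP_1\to WP_2$ is a cofibration between
cofibrant flows, isomorphic to $QF(j)$ in $\Ho(\Flow)$. Since all flows are
fibrant, a homotopy continuous flow has the extension property along
$WP_1\to WP_2$.

\section{The linked space of a flow}\label{linked}

\begin{defn}
A \emph{linked space} $D$ consists of a set $D^0$ of states, a space $E$,
and, for each state $\alpha$, two spaces $A_\alpha$, $B_\alpha$ and a map
\[
\ell_\alpha:L_\alpha=B_\alpha\star A_\alpha\longrightarrow E.
\]
A morphism $g:D\to D'$ consists of a map on states and of maps $E\to E'$,
$A_\alpha\to A'_{g(\alpha)}$ and $B_\alpha\to B'_{g(\alpha)}$ commuting
with the maps $\ell_\alpha$. It is a \emph{weak equivalence} if it is
bijective on states and all these maps are weak equivalences.
\end{defn}

We denote by $\Lk$ the category of linked spaces and by $\Ho(\Lk)$ its
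localization at the weak equivalences. We write $A$, $B$ and $L$ for the
disjoint unions over all states. The \emph{total space} $\Tot D$ is the
double mapping cylinder of $D^0\leftarrow L\to E$.

A state $\alpha$ is \emph{regular} if $A_\alpha$ and $B_\alpha$ are
contractible, and \emph{singular} otherwise. For a regular state,
$L_\alpha$ is contractible, and we say that $\alpha$ \emph{lies in} the
path component of $E$ containing its image. We call $D$ \emph{full} if a
regular state lies in every path component of $E$. Deleting the regular
states, without changing $E$, gives $D^\red$.

\begin{defn}
A morphism $D\to D'$ is a \emph{reduced equivalence} if it restricts to a
weak equivalence $D^\red\to D'^\red$. The class of reduced equivalences is
denoted by $\W$. A \emph{regular extension} is a reduced equivalence which
is one-to-one on states.
\end{defn}

Thus a morphism is a regular extension exactly when it is one-to-one on
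states, it is a weak equivalence on $E$ and on every $A_\alpha$ and
$B_\alpha$, and all the new states (those outside its image) are regular.

Let $X$ be a flow. A \emph{marked word} is a word in which one letter is
marked. We impose two relations on marked words. The first is
\eqref{merge}, a product being marked if one of its factors is. The second
is \emph{erasure}: a gap equal to $1$ is deleted, together with everything
that it separates from the mark.

\begin{defn}
The linked space $\Phi X$ has set of states $X^0$. The space $E(X)$ is the
space of marked words modulo the two relations. The space $A_\alpha(X)$ is
formed in the same way from the words starting at $\alpha$ with the first
letter marked, and $B_\alpha(X)$ from the words ending at $\alpha$ with the
last letter marked. Finally, $\ell_\alpha(b,a,s)$ is the word $b\,|s|\,a$,
with the mark of $b$ if $s\leq0$ and the mark of $a$ if $s\geq0$.
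\end{defn}

Note that $A_\alpha(X)$ is the space of paths of $WX$ starting at $\alpha$,
modulo $w\,1\,w'=w$. This is the branching space of $WX$. So $A_\alpha(X)$
and $B_\alpha(X)$ are models of the homotopy branching and merging spaces
of \cite{III}. The proofs below do not use this identification.

The \emph{position} $p_i\in[-1,1]$ of the $i$-th letter of a marked word is
defined by $|p_i|=1-\prod(1-t)$, the product being over the gaps between
this letter and the mark. The sign is negative to the left of the mark. The
relations now say that letters with the same position are multiplied, and
that letters at $\pm1$ are dropped. Hence our spaces are bar constructions:
\begin{equation}\label{bar}
\begin{gathered}
A_\alpha(X)=\|q\mapsto X(\alpha,-)\times_{X^0}X_q\|,\\
B_\beta(X)=\|p\mapsto X_p\times_{X^0}X(-,\beta)\|,\\
E(X)=\|p\mapsto X_p\times_{X^0}A(X)\|=\|(p,q)\mapsto X_{p+1+q}\|.
\end{gathered}
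\end{equation}
By (F1), the functor $\Phi$ preserves weak equivalences.

\begin{lem}\label{free}
Let $X$ be the free flow on a directed graph with set of edges $G$. Then
the maps $G\to A(X)$ and $G\to B(X)$ are weak equivalences, and the square
which they induce,
\[
\xymatrix{G\sqcup G\ar[r]\ar[d]&L(X)\ar[d]\\G\ar[r]&E(X),}
\]
is a homotopy pushout.
\end{lem}

\begin{proof}
By \eqref{merge}, we may use only words whose letters are edges. Filter
$A(X)$, $B(X)$ and $E(X)$ by the number $n$ of letters. The first stage is
$G$. The $n$-th stage of $A(X)$ is obtained by attaching one cube
$[0,1]^{n-1}$ for each composable $n$-tuple of edges, along the union of
the faces $t_i=1$. This union is contractible for $n\geq2$. So $G\to A(X)$
is a weak equivalence, and the same holds for $B(X)$.

For $E(X)$, the piece $K_n$ attached for an $n$-tuple consists of $n$
cubes, one for each choice of the mark. The $i$-th and $(i+1)$-th cubes are
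glued along $t_i=0$. The piece is attached along the subspace $K'_n$ where
some gap equals $1$. The space $K_n$ is a cone. The space $K'_n$ is built
from $n$ contractible spaces, each glued to its predecessor along
\[
\{t_i=0\text{ and }t_k=1\text{ for some }k\neq i\},
\]
which is contractible for $n\geq3$. Hence the inclusion of the second stage
into $E(X)$ is a weak equivalence.

The second stage is the graph with vertex set $G$ and one edge for each
composable pair. It is the pushout of
\[
G\longleftarrow G\sqcup G\longrightarrow
\bigsqcup_\alpha G(-,\alpha)\star G(\alpha,-).
\]
The right-hand map is a cofibration, and its target is weakly equivalent to
$L(X)$ by the first paragraph.
\end{proof}

\section{Invariance of the linked space}\label{invariance}

\begin{prop}\label{additive}
\begin{enumerate}
\item Consider a homotopy pushout of flows
\[
\xymatrix{U\ar[r]\ar[d]&X\ar[d]\\V\ar[r]&Y}
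\]
in which $U\to V$ is one-to-one on states. The functors $A$, $B$ and
$\Tot\Phi$ take it to homotopy pushouts. The cube obtained by applying
$L\to E$ to it is homotopy cocartesian.
\item The functors $A$, $B$, $E$ and $\Tot\Phi$ take a transfinite
composition of cofibrations which are one-to-one on states to a homotopy
colimit.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $U$ and $X$ are free on directed graphs, that $V$ is
obtained from $U$ by freely adding some states and a set $H$ of edges, and
that $Y$ is the pushout. The map $U\to X$ is arbitrary. Then $Y$ is
obtained from $X$ by adding the same states and edges. By Lemma~\ref{free},
$A(V)\simeq A(U)\sqcup H$ and $A(Y)\simeq A(X)\sqcup H$, and likewise for
$B$. The lemma also shows that the left square and the outer rectangle of
\[
\xymatrix{
H\sqcup H\ar[r]\ar[d]&L(V)\sqcup^h_{L(U)}E(U)\ar[r]\ar[d]&
L(Y)\sqcup^h_{L(X)}E(X)\ar[d]\\
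H\ar[r]&E(V)\ar[r]&E(Y)}
\]
are homotopy pushouts. So the right square is one too. This is the
assertion about the cube.

For the general case we use \emph{simplicial flows}, whose path spaces are
simplicial sets. Realization and the singular complex give an adjunction
$\Real\dashv\Sing$ with flows, whose counit is a weak equivalence. Call a
map of simplicial flows \emph{free} if it is a transfinite composition of
pushouts of $\varnothing\to\{0\}$ and of the maps
$\Glob(\partial\Delta^n)\to\Glob(\Delta^n)$. Its realization is a
cofibration, and in each simplicial degree it freely adds states and edges.
By the small object argument, a map which is one-to-one on states factors
as a free map followed by a map which is bijective on states and a trivial
Kan fibration on path spaces.

Factor in this way $\varnothing\to U'\to\Sing U$, then
$\varnothing\to X'\to\Sing X$, then $U'\to V'\to\Sing V$. Lift
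$U'\to\Sing X$ to $X'$, and put $Y'=V'\sqcup_{U'}X'$. The realization of
this square is weakly equivalent to the given one. In each simplicial
degree, the square is of the kind already treated.

If $K$ is a simplicial flow, then $A(\Real K)$ is the realization of the
simplicial space $k\mapsto A(K_k)$, because realization commutes with
colimits and finite products. The terms are CW complexes and the
degeneracies are inclusions of subcomplexes, so this realization is a
homotopy colimit. The same holds for $B$, $L$ and $E$. As homotopy colimits
commute with one another, the assertions about $A$, $B$ and the cube
follow.

The cube obtained from the natural map $X^0\to\Tot\Phi X$ is a homotopy
cobase change of the cube of $L\to E$. So it is homotopy cocartesian. The
square of sets of states is a homotopy pushout, since $U^0\to V^0$ is
one-to-one. Hence so is the square of total spaces. This proves (1).

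For (2), the same factorization replaces the given sequence, inductively,
by the realization of a sequence of free maps. At limit ordinals one uses
(F3). Each of the four functors takes the new sequence to a sequence of
inclusions of CW complexes, with unions at limit ordinals.
\end{proof}

\begin{thm}\label{inv}
If $f:X\to Y$ is a T-equivalence, then $\Phi f$ is a regular extension.
\end{thm}

\begin{proof}
Let $P$ be a finite poset with $\hz\neq\ho$. By \eqref{bar}, $A_p(F(P))$ is
the order complex of $P_{>p}$. It is empty for $p=\ho$ and contractible
otherwise. Dually, $B_p(F(P))$ is empty for $p=\hz$ and contractible
otherwise. By \eqref{bar} and (F1), $E(F(P))$ is then weakly equivalent to
the order complex of $P\setminus\{\ho\}$, which is contractible. Thus
$\Phi QF(j)$ is a regular extension for every $j\in\T$.

Let $X\to Y$ be a pushout of such a map $U\to V$, and let $N$ be the set of
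new states. By (F3), Proposition~\ref{additive} applies. From
$A(V)\simeq A(U)\sqcup N$ we get $A(Y)\simeq A(X)\sqcup N$, compatibly with
the projections to the sets of states. The same holds for $B$. Therefore
$L(V)\simeq L(U)\sqcup N$ and $L(Y)\simeq L(X)\sqcup N$, and $L$ takes our
square to a homotopy pushout. Since the cube is homotopy cocartesian, so
does $E$. Hence $E(X)\to E(Y)$ is a weak equivalence, and
$\Phi X\to\Phi Y$ is a regular extension.

Transfinite compositions are covered by Proposition~\ref{additive}(2).
Finally, a retract of a regular extension is a regular extension. Indeed,
weak equivalences and contractible spaces are stable under retracts, and
the section takes new states to new states.
\end{proof}

\section{Homotopy continuous flows are cartesian}\label{cartesian}

\begin{defn}
A flow $X$ is \emph{cartesian} if, for all $u\in X(\alpha',\alpha)$ and
$v\in X(\beta,\beta')$, the following square is homotopy cartesian:
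\begin{equation}\label{square}
\vcenter{\xymatrix{
X(\alpha,\beta)\ar[r]^{(-)v}\ar[d]_{u(-)}&X(\alpha,\beta')\ar[d]^{u(-)}\\
X(\alpha',\beta)\ar[r]^{(-)v}&X(\alpha',\beta').}}
\end{equation}
\end{defn}

\begin{thm}\label{key}
Every homotopy continuous flow is cartesian.
\end{thm}

\begin{proof}
Let $X$ be homotopy continuous, and fix $u$ and $v$. For a finite poset
$K$, possibly empty, put
\[
P_K=\{\hz<a\}\oplus K\oplus\{b<\ho\}.
\]
Let $\Sigma_K$ be the set of chains of $P_K$ which do not contain both $a$
and $b$. All morphisms from $WP_K$ or $W\Sigma_K$ to $X$ are required below
to take the chains $(\hz,a)$ and $(b,\ho)$ to $u$ and $v$.

\emph{Step 1: a fibration.}
Let $\widetilde Z$ and $Z$ be the spaces of such morphisms
$WP_\varnothing\to X$ and $W\Sigma_\varnothing\to X$. The restriction map
$\pi:\widetilde Z\to Z$ is a Serre fibration, since $WP_\varnothing$ is
obtained from $W\Sigma_\varnothing$ by attaching four cubes along their
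boundaries.

By \eqref{coherent}, a point of $Z$ consists of $y\in X(\alpha',\beta)$,
$z\in X(\alpha,\beta')$, and a path from $uz$ to $yv$. So $Z$ is the
homotopy pullback of \eqref{square}. A point of $\widetilde Z$ consists of
$x\in X(\alpha,\beta)$, two homotopies ending at $ux$ and $xv$, and a map
$[0,1]^2\to X(\alpha',\beta')$ prescribed on the sides $t_a=1$ and $t_b=1$.
So constant homotopies define a homotopy equivalence
$X(\alpha,\beta)\to\widetilde Z$. Its composite with $\pi$ is the canonical
map to the homotopy pullback.

It thus suffices to prove that the fibres of $\pi$ are contractible. They
are nonempty by homotopy continuity, because $\Sigma_\varnothing$ is the
set of all chains of the poset $\{\hz<a,b<\ho\}$ in which $a$ and $b$ are
incomparable.

\emph{Step 2: extensions as lifts.}
Let $C_K=WP_K(a,b)$. This is the space of those $c\in[0,1]^K$ whose support
is a chain. Let $\partial C_K$ be the subspace where some coordinate equals
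$1$. Then $C_K$ is a cone with apex $0$ on $\partial C_K$, and
$\partial C_K$ is homeomorphic to the order complex of $K$.

Let $f:W\Sigma_K\to X$, and let $\Ext(f)$ be the space of its extensions to
$WP_K$. Take $c\in C_K$, with support $\sigma$. Into each chain of
$\Sigma_\varnothing$ which starts in $\{\hz,a\}$ and ends in $\{b,\ho\}$,
insert $\sigma$ with the coordinates $c$, and evaluate $f$. This defines a
map $z_f:C_K\to Z$.

If $c\in\partial C_K$, the same recipe makes sense for the chains
containing both $a$ and $b$. Indeed, the second equation of
\eqref{coherent}, applied at a coordinate of $c$ equal to $1$, gives the
value as a product of values of $f$. We obtain a lift
$\partial C_K\to\widetilde Z$ of $z_f|_{\partial C_K}$.

The chains outside $\Sigma_K$ are the chains $\{a,b\}\cup\sigma$, with
$\hz$ or $\ho$ possibly added. By \eqref{coherent}, the space $\Ext(f)$ is
therefore exactly the space of lifts $C_K\to\widetilde Z$ of $z_f$ which
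extend the given lift on $\partial C_K$. This has two consequences.
\begin{enumerate}
\item[(i)] If $K$ has a greatest element, then $\partial C_K\to C_K$ is a
trivial cofibration. So $\Ext(f)$ is contractible.
\item[(ii)] Let $k\geq0$, and let $K$ be the poset of nonempty proper
subsets of $\{0,\dots,k\}$. Then $(C_K,\partial C_K)\cong(D^k,S^{k-1})$. If
$\delta\in\Ext(f)$ restricts to $\delta_0\in\widetilde Z$, and if $H$ is
the fibre of $\pi$ containing $\delta_0$, then
$\pi_0\Ext(f)\cong\pi_k(H,\delta_0)$.
\end{enumerate}

\emph{Step 3: for all $K$ and $f$, any two points
$\delta_1,\delta_2\in\Ext(f)$ are joined by a path.}
Consider
\[
P'=\{\hz\}\oplus\{a_1,a_2\}\oplus K\oplus\{b_1,b_2\}\oplus\{\ho\},
\]
where $a_1,a_2$ are incomparable, and so are $b_1,b_2$. Each chain of $P'$
projects bijectively onto a chain of $P_K$. Define $g:WP'\to X$ by
$\delta_2$ on the chains containing both $a_2$ and $b_2$, and by $\delta_1$
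on all other chains. The equations \eqref{coherent} hold because $\delta_1$
and $\delta_2$ agree on $\Sigma_K$.

Let $P''$ be $P'$ with the additional relation $b_1<b_2$. The map
$P'\to P''$ belongs to $\T$, so $g$ extends to $WP''$. Put
$K'=K\oplus\{b_1\}$. For $i=1,2$, identify $P_{K'}$ with
$P''\setminus\{a_{3-i}\}$ by $a=a_i$ and $b=b_2$. Let $g_i:WP_{K'}\to X$ be
the corresponding restriction of the extension.

The morphisms $g_1$ and $g_2$ agree on the chains which do not contain $a$.
They also agree on the chains which contain $a$ but not $b_2$, where both
are given by $\delta_1$. So they have the same restriction $f'$ to
$W\Sigma_{K'}$. By (i), they are joined by a path in $\Ext(f')$. Restrict
this path to the chains avoiding $b_1$. The result is a path from
$\delta_1$ to $\delta_2$ in $\Ext(f)$.

\emph{Step 4.}
Let $\delta_0$ be a point of a fibre $H$ of $\pi$, and let $K$ be as in
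(ii). The inclusion $P_\varnothing\to P_K$ belongs to $\T$, so $\delta_0$
extends to some $\delta:WP_K\to X$. Apply (ii) and Step~3 to the
restriction $f$ of $\delta$ to $W\Sigma_K$. We find that
$\pi_k(H,\delta_0)$ is trivial, for every $k\geq0$.
\end{proof}

\section{The Rees flow of a linked space}\label{rees}

A \emph{Moore path} in a space $E$ is a map $[0,l]\to E$, of \emph{length}
$l\geq0$. Concatenation is associative and is denoted by a dot. Let $D$ be
a linked space. For $(b,a)\in B_\alpha\times A_\alpha$, let $h(b,a)$ be the
Moore path $s\mapsto\ell_\alpha(b,a,s-1)$, of length $2$.

\begin{defn}
The \emph{Rees flow} $RD$ has set of states $D^0$. A path from $\alpha$ to
$\beta$ is a triple $(a,\omega,b)$, where $a\in A_\alpha$, $b\in B_\beta$,
and $\omega$ is a Moore path in $E$ from $\ell_\alpha(a)$ to
$\ell_\beta(b)$. The composition law is
\[
(a,\omega,b)(a',\omega',b')=(a,\ \omega\cdot h(b,a')\cdot\omega',\ b').
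\]
\end{defn}

The space $RD(\alpha,\beta)$ is a homotopy pullback of
$A_\alpha\to E\leftarrow B_\beta$. So the functor $R$ preserves weak
equivalences. The projection $RD(\alpha,\beta)\to A_\alpha\times B_\beta$
is a fibration, with the following property:
\begin{itemize}
\item[($*$)] left multiplication by a fixed path covers a map of the form
$\mathrm{constant}\times\mathrm{Id}$, and is a homotopy equivalence on each
fibre; symmetrically for right multiplication.
\end{itemize}
Indeed, on a fibre it is concatenation with a fixed Moore path.

\begin{lem}\label{Rcart}
The flow $RD$ is cartesian.
\end{lem}

\begin{proof}
The square \eqref{square} lies over the square obtained as the product of a
map $A_\alpha\to A_{\alpha'}$ with a map $B_\beta\to B_{\beta'}$. The
latter square is homotopy cartesian. By ($*$), each side of \eqref{square}
forms a homotopy cartesian square with the side below it. The pasting law
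for homotopy pullbacks gives the result.
\end{proof}

We now define a natural morphism $\eta:WX\to R\Phi X$, which is the
identity on states. Let $w=x_1t_1\cdots t_{n-1}x_n$, and mark $x_1$. For
$i=1,\dots,n-1$ in turn, shrink the gap $t_i$ to $0$ at unit speed, move
the mark from $x_i$ to $x_{i+1}$, and reopen the gap to $t_i$ at unit
speed. This describes a Moore path $\omega$ in $E(X)$ of length
$2\sum t_i$. It goes from a point $a\in A(X)$ to a point $b\in B(X)$. Put
$\eta(w)=(a,\omega,b)$.

This definition is continuous and respects \eqref{merge}. Let
$w=w'\,1\,w''$. By erasure, $\omega$ is the path of $w'$, followed by
$h(w',w'')$, followed by the path of $w''$. Hence $\eta$ is a morphism of
flows.

\begin{prop}\label{unit}
If $X$ is cartesian, then $\eta:WX\to R\Phi X$ is a weak equivalence.
\end{prop}

\begin{proof}
On one-letter words, $\eta(x)=(x,\mathrm{constant},x)$. So we must show
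that
\begin{equation}\label{recon}
\vcenter{\xymatrix{X(\alpha,\beta)\ar[r]\ar[d]&B_\beta(X)\ar[d]\\
A_\alpha(X)\ar[r]&E(X)}}
\end{equation}
is homotopy cartesian.

Let $u\in X(\alpha',\alpha)$. Multiplication by $u$ defines a
semi-simplicial map
\[
X(\alpha,-)\times_{X^0}X_\bullet\longrightarrow
X(\alpha',-)\times_{X^0}X_\bullet.
\]
It forms a homotopy cartesian square with each face map. For the face which
multiplies the first two letters, this follows from \eqref{square} by
comparing homotopy fibres. For the other faces it is immediate. By (F2),
the square
\[
\xymatrix{X(\alpha,\beta)\ar[r]\ar[d]_{u(-)}&A_\alpha(X)\ar[d]^{u(-)}\\
X(\alpha',\beta)\ar[r]&A_{\alpha'}(X)}
\]
is homotopy cartesian. This in turn says that the semi-simplicial map
\[
X_\bullet\times_{X^0}X(-,\beta)\longrightarrow X_\bullet\times_{X^0}A(X)
\]
satisfies the hypothesis of (F2). By \eqref{bar}, its realization is
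$B_\beta(X)\to E(X)$. Applying (F2) and restricting to the summand $\alpha$
in degree $0$ gives \eqref{recon}.
\end{proof}

For a linked space $D$, let $D^c$ be obtained by replacing $E$ with the
mapping cylinder of $L\to E$, the links now being the inclusion of its free
end. The projection $D^c\to D$ is a natural weak equivalence. A morphism
$D^c\to D'$ consists of maps on the states and on $A$, $B$ and $E$,
together with a homotopy between the two resulting maps $L\to E'$.

We define a natural morphism $\varepsilon:(\Phi RD)^c\to D$, again the
identity on states. Let $w$ be a marked word of $RD$, with letters
$(a_i,\omega_i,b_i)$ for $1\leq i\leq n$ and positions $p_i$. Put
$m_i=2+\mathrm{length}(\omega_i)$. The Moore path $\omega_w$ of the product
of the letters has length $\sum m_i-2$. The time
\[
\tau(w)=\sum_i m_i\,\frac{1-p_i}{2}-1
\]
lies in its domain, because the marked letter has position $0$. Set
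$\varepsilon(w)=\omega_w(\tau(w))$ on $E(RD)$, set $\varepsilon(w)=a_1$ on
$A(RD)$, and set $\varepsilon(w)=b_n$ on $B(RD)$.

These formulas respect the relations. The numbers $m_i$ add when letters
are multiplied. Dropping a first letter at position $-1$ shifts both $\tau$
and the origin of time by $m_1$. Dropping a last letter at position $1$
changes neither.

It remains to give the homotopy. If $w=\ell_\alpha(b,a,s)$, then
$\omega_w=\omega_b\cdot h(\varepsilon b,\varepsilon a)\cdot\omega_a$.
Therefore
\[
\ell_\alpha(\varepsilon b,\varepsilon a,s)=\omega_w(\tau'),\qquad
\tau'=\mathrm{length}(\omega_b)+1+s.
\]
We take the homotopy $r\mapsto\omega_w((1-r)\tau'+r\tau(w))$. It respects
the relations for the same reasons as above. For $s=-1$, both times lie in
the domain of $\omega_b$ and depend only on $b$. The symmetric statement
holds for $s=1$. So the homotopy is defined on the whole join, even if one
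factor is empty.

\begin{prop}\label{counit}
If $D$ is full, then $\varepsilon:(\Phi RD)^c\to D$ is a weak equivalence.
\end{prop}

\begin{proof}
Put $X=RD$ and $D'=(\Phi X)^c$. For $x\in X(\alpha,\beta)$, consider the
path which runs down the cylinder from $x\in A_\alpha(X)$ to $x\in E(X)$,
and back up to $x\in B_\beta(X)$. It defines a map
$X(\alpha,\beta)\to RD'(\alpha,\beta)$. The composite with $RD'\to R\Phi X$
is homotopic to the restriction of $\eta$ to one-letter words. This is a
weak equivalence by Lemma~\ref{Rcart} and Proposition~\ref{unit}. The
composite with $R\varepsilon$ only reparametrizes the Moore path of $x$, so
it is homotopic to the identity. Hence $R\varepsilon$ is a weak
equivalence.

Let $\gamma$ be a regular state of $D$, and choose $e\in X(\gamma,\gamma)$.
By ($*$), left multiplication by $e$ is a weak equivalence on every
$X(\gamma,\beta)$. By (F1) it is a weak equivalence on $A_\gamma(X)$. It is
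also null-homotopic there, by the homotopy $(t,w)\mapsto e\,t\,w$. So
$A_\gamma(X)$ is contractible, and so is $B_\gamma(X)$ by symmetry. Thus
$\gamma$ is regular in $D'$.

Every component of $E(X)$ contains a one-letter word $x=(a,\omega,b)$.
Since $D$ is full, some regular state $\gamma$ of $D$ lies in the component
of $\omega$. By ($*$), $x$ can be deformed to a product of two paths which
meet at $\gamma$. Such a product is in the image of $L_\gamma(X)$. So the
regular states of $D$ meet all components of $E(D')$, as well as all
components of $E(D)$.

For regular states $\gamma,\gamma'$ of $D$, the space $RD(\gamma,\gamma')$
is weakly equivalent to a space of paths in $E(D)$ between two points, and
similarly for $D'$. As $R\varepsilon$ is a weak equivalence,
$E(D')\to E(D)$ is bijective on components and a weak equivalence on loop
spaces. So it is a weak equivalence. Next, $RD(\alpha,\gamma)$ is the
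homotopy fibre of $A_\alpha(D)\to E(D)$ over the component of $\gamma$, and
similarly for $D'$. Hence $A_\alpha(D')\to A_\alpha(D)$ is a weak
equivalence. The argument for $B_\alpha$ is symmetric.
\end{proof}

\section{Classification up to dihomotopy}\label{classif}

We first construct a category in which the reduced equivalences become
invertible. Call a morphism of $\Ho(\Top)\times\Ho(\Top)$ \emph{essential}
if it does not factor through the pair of one-point spaces. A composite
with an inessential morphism is inessential. The identity of
$(A_\alpha,B_\alpha)$ is essential exactly when $\alpha$ is singular.

Let $\C$ be the category whose objects are the linked spaces, and in which
a morphism $D\to D'$ consists of:
\begin{itemize}
\item a morphism $e:E\to E'$ of $\Ho(\Top)$;
\item a partially defined map $\sigma$ from $D^0$ to $D'^0$;
\item for each $\alpha$ in the domain of $\sigma$, an essential morphism
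$(A_\alpha,B_\alpha)\to(A'_{\sigma\alpha},B'_{\sigma\alpha})$ whose join
commutes in $\Ho(\Top)$ with $e$, $\ell_\alpha$ and $\ell'_{\sigma\alpha}$.
\end{itemize}
To compose two morphisms, compose all the data and discard the states at
which the composite is inessential. Discarding the inessential components
of a morphism of linked spaces gives a functor $\Lk\to\C$.

\begin{lem}\label{detect}
A morphism of $\Lk$ is invertible in $\C$ if and only if it is a reduced
equivalence. If $D$ and $D'$ are isomorphic in $\C$, then there are weak
equivalences $D^\red\leftarrow D''\to D'^\red$.
\end{lem}

\begin{proof}
The identity of $D$ in $\C$ is defined exactly on the singular states. So a
morphism of $\C$ is invertible if and only if $e$ is invertible, $\sigma$
is a bijection between the singular states, and all the morphisms of pairs
are invertible. This proves the first assertion.

For the second, choose a weak equivalence $D''\to D^\red$ such that the
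spaces $A''_\alpha$ and $B''_\alpha$ are CW complexes and $L''\to E''$ is a
relative cell complex. An isomorphism in $\C$ is then represented by weak
equivalences from the spaces of $D''$ to those of $D'^\red$, which commute
with the links up to homotopy. The homotopy extension property of
$L''\to E''$ makes them commute strictly.
\end{proof}

By Theorem~\ref{inv} and Lemma~\ref{detect}, $\Phi$ induces a functor
$\Di\to\C$.

\begin{lem}\label{unique}
Let $g_i:D\to D_i$, for $i=1,2$, be regular extensions. Suppose that, for
each path component of $E(D)$, the same cardinal number of new states lies
in the corresponding components of $E(D_1)$ and $E(D_2)$. Then $D_1$ and
$D_2$ are isomorphic under $D$ in $\Ho(\Lk)$.
\end{lem}

\begin{proof}
Index the new states $\gamma^i_n$ of $D_i$ by one set $N$, in such a way
that $\gamma^i_n$ lies in the component of $g_i(e_n)$ for a point
$e_n\in E(D)$ independent of $i$. Form $D_N$ from $D$ as follows. For each
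$n\in N$, add a state $n$ whose spaces $A_n$ and $B_n$ are points. Attach a
segment $[-2,1]$ to $E$ by identifying $-2$ with $e_n$, and let $\ell_n$ be
the inclusion of $[-1,1]$.

For each $n$, choose points $a$ and $b$ in the branching and merging spaces
of $\gamma_n^i$, and a path from $g_i(e_n)$ to the image of $b$. These
choices extend $g_i$ to a weak equivalence $D_N\to D_i$.
\end{proof}

\begin{lem}\label{saturate}
Let $X$ and $Y$ be flows. There are an infinite cardinal $\kappa$, at least
the number of states of $X$ and of $Y$, and T-equivalences $X\to X'$ and
$Y\to Y'$, with the following properties. The flows $X'$ and $Y'$ are
homotopy continuous, and exactly $\kappa$ new states lie in each path
component of $E(X')$ and of $E(Y')$.
\end{lem}

\begin{proof}
Let $\mu$ be an infinite cardinal which bounds the number of states and
paths of every $QF(P)$, for $P$ finite, and the length of the small object
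argument for the maps $QF(j)$. Take $\kappa=\kappa^\mu$ at least as large
as the number of states and paths of $X$ and $Y$.

Choose a path of $X$ in each component of $E(X)$. Along each of these
paths, attach $\kappa$ copies of $QF(j)$, where $j$ is the inclusion
$\{\hz<\ho\}\subset\{\hz<c<\ho\}$. By Theorem~\ref{inv}, the set of
components does not change, and each component acquires $\kappa$ new
regular states. Now apply the small object argument to obtain $X'$. Every
path of a colimit of flows is a product of paths coming from the diagram.
Since $\kappa^\mu=\kappa$, each stage therefore has at most $\kappa$ states
and paths. The flow $Y$ is treated in the same way.
\end{proof}

For a linked space $D$, let $D^\sharp$ be obtained by adding one state for
each point $e$ of $E$. Its branching and merging spaces are points, and its
link is constant at $e$. Then $D^\sharp$ is full, and $D\to D^\sharp$ is a
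natural regular extension.

\begin{thm}\label{objects}
For two flows $X$ and $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are dihomotopy equivalent;
\item $X$ and $Y$ are isomorphic in $\Di$;
\item $(\Phi X)^\red$ and $(\Phi Y)^\red$ are joined by a zigzag of weak
equivalences;
\item there are T-equivalences $X\to X'$ and $Y\to Y'$ such that $X'$ and
$Y'$ are isomorphic in $\Ho(\Flow)$.
\end{enumerate}
Every linked space without regular states is weakly equivalent to
$(\Phi X)^\red$ for some flow $X$.
\end{thm}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear. The functor
$\Di\to\C$ and Lemma~\ref{detect} give $(2)\Rightarrow(3)$.

Assume (3). By Lemma~\ref{detect}, there are weak equivalences
$(\Phi X)^\red\leftarrow D\to(\Phi Y)^\red$. Choose $X'$ and $Y'$ as in
Lemma~\ref{saturate}. By Theorem~\ref{inv}, both $\Phi X'$ and $\Phi Y'$
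are regular extensions of $D$, with $\kappa$ new states in each component.
By Lemma~\ref{unique}, they are isomorphic in $\Ho(\Lk)$. By
Theorem~\ref{key} and Proposition~\ref{unit}, we obtain
\[
X'\cong R\Phi X'\cong R\Phi Y'\cong Y'
\]
in $\Ho(\Flow)$. This is (4).

For the last assertion, apply Proposition~\ref{counit} to $D^\sharp$ and
take $X=R(D^\sharp)$.
\end{proof}

\begin{thm}\label{morphisms}
The functor $\Phi$ induces an equivalence of categories
$\Di\simeq\Lk[\W^{-1}]$, with inverse induced by $\Psi D=R(D^\sharp)$. A
morphism of flows $f$ is invertible in $\Di$ if and only if $\Phi f$ is a
reduced equivalence.
\end{thm}

\begin{proof}
\emph{Step 1: if $f:X\to Y$ is such that $\Phi f$ is a regular extension,
then $f$ is invertible in $\Di$.}
Choose $X'$ and $Y'$ as in Lemma~\ref{saturate}. Both $\Phi X'$ and
$\Phi Y'$ are regular extensions of $\Phi X$, with $\kappa$ new states in
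each component. By Lemma~\ref{unique}, they are isomorphic under $\Phi X$
in $\Ho(\Lk)$. Apply $R$. By Theorem~\ref{key}, Proposition~\ref{unit} and
the naturality of $\eta$, the flows $X'$ and $Y'$ are isomorphic under $X$
in $\Ho(\Flow)$. Since $X\to X'$ and $Y\to Y'$ are invertible in $\Di$, so
is $f$.

\emph{Step 2: if $g$ is a regular extension between full linked spaces,
then $Rg$ is invertible in $\Di$.}
By Proposition~\ref{counit} and the naturality of $\varepsilon$, the
morphism $\Phi Rg$ is a regular extension. So Step~1 applies.

\emph{Step 3: if $g:D\to D'$ belongs to $\W$, then $\Psi g$ is invertible
in $\Di$.}
Let $D_0\subset D^\sharp$ have the same space $E$, all the singular states,
and one of the added states in each component of $E$. Then
$D_0\to D^\sharp$ and the composite $D_0\to D^\sharp\to D'^\sharp$ are
regular extensions between full linked spaces. By Step~2, $R$ takes both to
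isomorphisms of $\Di$. Hence it does the same for $g^\sharp$.

\emph{Step 4.}
By Theorem~\ref{inv} and Step~3, both $\Phi$ and $\Psi$ descend to the
localizations. The natural zigzag
\[
\Phi\Psi D\longleftarrow(\Phi RD^\sharp)^c
\xrightarrow{\ \varepsilon\ }D^\sharp\longleftarrow D
\]
consists of reduced equivalences. So $\Phi\Psi\cong\mathrm{Id}$. The
natural zigzag
\[
X\longleftarrow WX\xrightarrow{\ \eta\ }R\Phi X\longrightarrow\Psi\Phi X
\]
defines a natural transformation $\mathrm{Id}\to\Psi\Phi$ on $\Di$. To see
that it is invertible, we may replace $X$ by the flow $X'$ of
Lemma~\ref{saturate}. Then $\eta$ is a weak equivalence, and the last map
is invertible by Step~2, because $\Phi X'$ is full.

This proves the equivalence. So $f$ is invertible in $\Di$ exactly when
$\Phi f$ is invertible in $\Lk[\W^{-1}]$. By Lemma~\ref{detect}, this
happens exactly when $\Phi f\in\W$.
\end{proof}

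\section{Recovering the underlying homotopy type}\label{underlying}

We use the following results of \cite{glob}; see also
\cite[Sections~5 and~6]{IV}, and \cite{left} for corrections to some of the
proofs. A globular complex $Z$ is built from a discrete set by attaching
globes $\Glob^{top}(D^n)$ along $\Glob^{top}(S^{n-1})$. The underlying
space of $\Glob^{top}(K)$ is the unreduced suspension of $K$. There is a
functor $cat$ from globular complexes to flows which takes such a
decomposition to the corresponding cell decomposition of a flow. The
natural projection from the space of execution paths of $Z$ to the path
space of $cat(Z)$ is a weak equivalence, and it takes concatenation to
composition. The functor $cat$ induces an equivalence between the category
of globular complexes up to S-homotopy and $\Ho(\Flow)$. Through this
equivalence, the \emph{underlying homotopy type} $|X|$ of a flow is defined
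by taking the underlying space $|Z|$ of a globular complex.

\begin{prop}\label{total}
There is a natural isomorphism $|X|\cong\Tot\Phi X$ in $\Ho(\Top)$.
\end{prop}

\begin{proof}
For a globular complex $Z$, let $MZ$ be the flow of its execution paths,
parametrized by intervals of arbitrary positive length and composed by
concatenation. The projection $MZ\to cat(Z)$ is a natural weak equivalence.
It is enough to construct a natural weak equivalence $\Tot\Phi MZ\to|Z|$.

Given a marked word of $MZ$ whose letters have lengths $m_i$ and positions
$p_i$, evaluate the concatenation of its letters at the time
$\sum m_i(1-p_i)/2$. As for $\varepsilon$, this respects the relations and
defines a map $E(MZ)\to|Z|$. For a point $(b,a,s)$ of $L_\alpha$, move the
time linearly to the moment at which $b$ ends and $a$ begins. This is a
homotopy to the constant map at $\alpha$. We obtain a natural map
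$\Tot\Phi MZ\to|Z|$.

If $Z$ is discrete, this map is a bijection of discrete spaces. Let
$Z=\Glob^{top}(K)$ for a sphere or a disk $K$. Then $MZ=\Glob(K')$, with a
weak equivalence $K'\to K$, and our map is the unreduced suspension of
$K'\to K$ up to reparametrization. By Proposition~\ref{additive}, both
sides take the attachment of a globe to a homotopy pushout, and a
transfinite composition of attachments to a homotopy colimit. The result
follows by transfinite induction.
\end{proof}

\begin{cor}[{\cite[Theorem~9.1]{IV}}]\label{old}
A T-equivalence induces an isomorphism of underlying homotopy types.
\end{cor}

\begin{proof}
Up to weak equivalence, a regular extension changes the total space by
attaching cones on contractible spaces. Apply Theorem~\ref{inv} and
Proposition~\ref{total}.
\end{proof}

\begin{cor}\label{nonsing}
The underlying homotopy type induces an equivalence from the full
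subcategory of $\Di$ of flows without singular states to $\Ho(\Top)$.
\end{cor}

\begin{proof}
Viewing a space as a linked space without states gives a left adjoint to
$D\mapsto E(D)$, whose unit is the identity. This adjunction descends to
$\Ho(\Top)$ and $\Lk[\W^{-1}]$. Its counit at $D$ is invertible exactly
when $D$ has no singular state, and then $\Tot D\simeq E(D)$. Apply
Theorem~\ref{morphisms} and Proposition~\ref{total}.
\end{proof}

\begin{exa}\label{trees}
Consider the free flows on the two directed trees
\[
\xymatrix@R=8pt@C=16pt{i_1\ar[rd]&&&f_1\\&m\ar[r]&b\ar[ru]\ar[rd]&\\
i_2\ar[ru]&&&f_2}
\qquad\qquad
\xymatrix@R=8pt@C=16pt{i_1\ar[r]&b\ar[r]\ar[dd]&f_1\\&&\\
i_2\ar[r]&m\ar[r]&f_2.}
\]
By Lemma~\ref{free}, $E$ is contractible in both cases, and the spaces
$A_\alpha$ and $B_\alpha$ are equivalent to the sets of outgoing and
incoming edges. These sets have the same sizes in the two trees. So the two
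flows are dihomotopy equivalent by Theorem~\ref{objects}. In the first
flow, both final states can be reached from both initial states. In the
second, $f_1$ cannot be reached from $i_2$.
\end{exa}

\section{Nonexistence of weak pushouts}\label{nopushout}

A \emph{weak pushout} has the existence part of the universal property of a
pushout, without uniqueness. The $\infty$-categorical localization of a
cofibration category, or of a model category, has finite colimits
\cite[Section~7.5]{Cis}. Its homotopy category therefore has weak pushouts.

\begin{thm}
The category $\Di$ does not have weak pushouts. Hence it is not equivalent
to the homotopy category of a cofibration category or of a model category.
The same holds if $\T$ is replaced by any subclass containing
$\{\hz<\ho\}\subset\{\hz<c<\ho\}$.
\end{thm}

\begin{proof}
Let $Y_n$ be the free flow on the tree with edges $o\to c$ and $c\to f_k$
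for $1\leq k\leq n$. Let $i:Y_2\to Y_3$ be the inclusion. Suppose that
$q_1,q_2:Y_3\to V$ form a weak pushout in $\Di$ of
$Y_3\xleftarrow{i}Y_2\xrightarrow{i}Y_3$. For a morphism $g$ of $\Di$,
write $\sigma_g$ for the partial map on states given by its image in $\C$.

There is a morphism $r:V\to Y_3$ with $rq_1=rq_2=\mathrm{Id}$. By
Lemma~\ref{free}, the map induced by $i$ on $A_c$ is the inclusion of two
points into three, so $\sigma_i(c)$ is defined. Since $rq_1i=i$, the state
$\sigma_{q_1i}(c)$ is defined as well. From $q_1i=q_2i$ we deduce that
\begin{equation}\label{same}
\sigma_{q_1}(c)=\sigma_{q_2}(c),
\end{equation}
both sides being defined.

Now let $Z$ be the free flow on the tree
\[
\xymatrix@R=12pt{o\ar[r]&c_1\ar[r]\ar[d]&c_2\ar[r]\ar[d]&f\\&d_1&d_2.}
\]
For $k=1,2$, define $g_k:Y_3\to Z$ by $o\mapsto o$, $c\mapsto c_k$,
$f_1,f_2\mapsto f$ and $f_3\mapsto d_k$. The map induced by $g_k$ on $A_c$
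is a surjection from three points onto two. So $\sigma_{g_k}(c)=c_k$.

The morphism $g_ki$ is the projection $Y_2\to Y_1=F(\{o<c<f_1\})$ followed
by a morphism $Y_1\to Z$. These two morphisms $Y_1\to Z$ agree on
$F(\{o<f_1\})$, whose inclusion into $Y_1$ is invertible in $\Di$. Hence
$g_1i=g_2i$ in $\Di$, and there is $r':V\to Z$ with $r'q_k=g_k$ for
$k=1,2$. By \eqref{same},
\[
c_1=\sigma_{r'}(\sigma_{q_1}(c))=\sigma_{r'}(\sigma_{q_2}(c))=c_2,
\]
a contradiction.

The argument used only the functor to $\C$ and the invertibility of one
subdivision of the directed segment. This proves the last assertion.
\end{proof}

\section{Conclusion}

For the definition of T-homotopy given in \cite{IV}, the reduced linked
space determines every dihomotopy invariant of a flow. The relation is thus
coarser than its interpretation as refinement of observation suggests, as
Example~\ref{trees} shows.

If one keeps only the order-reflecting maps of $\T$, then path spaces are
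preserved \cite{chain}, and the two flows of that example are no longer
equivalent. The reduced linked space is still an invariant of this finer
relation, and the localization still lacks weak pushouts. We have not
classified flows up to the finer relation.

\end{document}
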